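\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}
\hypersetup{colorlinks,linkcolor=blue,urlcolor=cyan,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\II}{\mathbb I_0}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\TT}{\mathrm T}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tUiD}{{}^{\mathrm{Dr}}\tUi}
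\newcommand{\aT}{\acute{\Theta}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\baT}{\acute{\boldsymbol{\Theta}}}
\newcommand{\lm}{\mathsf l}
\newcommand{\rmu}{\mathsf r}
\newcommand{\qbinom}[2]{\begin{bmatrix} #1\\#2 \end{bmatrix}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\allowdisplaybreaks

\begin{document}

\title[An elementary proof of a Drinfeld type presentation]
{An elementary proof of the Drinfeld type presentation of affine $\imath$quantum groups of split ADE type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lu and Wang that the Serre and Drinfeld type presentations of a split affine $\imath$quantum group of ADE type define the same algebra. The proof includes the $q$-Onsager algebra. The only result on quantum algebras that it uses is the braid group action, which is needed to state the theorem.
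\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

An affine quantum group can be presented by Chevalley generators or by currents. The second presentation was announced by Drinfeld \cite{Dr88}, and its equivalence with the first was proved by Beck \cite{Be94} and Damiani \cite{Da12,Da15}.

Lu and Wang \cite{LW21} found a counterpart for the universal $\imath$quantum group $\tUi$ of split affine ADE type. They defined an algebra $\tUiD$ by current generators and relations, and they constructed an isomorphism $\Phi:\tUiD\to\tUi$ from a braid group action. Their theorem has been extended to the other split types by Zhang \cite{Zh22}, and to quasi-split types; see \cite{LPWZ25} and its references. Recent work built on it includes \cite{ALPV26,BG26}.

The proof in \cite{LW21} has four parts.
\begin{enumerate}
\item[(a)] The rank one case is deduced from the commutation formulas and the PBW theorem of Baseilhac and Kolb \cite{BK20} for the $q$-Onsager algebra.
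\item[(b)] A copy of the $q$-Onsager algebra is embedded in $\tUi$ at each finite node.
\item[(c)] The two hardest relations between adjacent nodes are proved by a joint induction.
\item[(d)] Injectivity is reduced to the theorem of Beck and Damiani, through the description of the associated graded algebra of $\tUi$ due to Letzter and Kolb \cite{Ko14}.
\end{enumerate}
Zhang \cite{Zh22} simplified (c) and kept the other parts. His version is the simplest proof we know of in the literature.

\subsection{Goal}

Our purpose is to prove the full theorem (Theorem~\ref{thm:main}) by elementary means. We take for granted standard facts about root systems and Weyl groups, and the braid group action by which $\Phi$ is defined. Everything else is proved here. We need no PBW theorem, no associated graded algebra, no embedding of the $q$-Onsager algebra, and none of the commutation formulas of \cite{BK20}. The affine quantum group does not appear at all.

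\subsection{Rank one}

We encode a product $B_{i,k}B_{i,l}$ of real root vectors by the monomial $x^ky^l$, as is customary for shuffle algebras; cf.\ \cite{En00}. The imaginary root vectors then correspond to multiples of $x-v^2y$ by symmetric polynomials. The relation between imaginary and real root vectors results from reading the product
\[
(x-v^2y)(x-v^2z)(y-v^2z)
\]
in two ways. One also has to show that $xy$ can be replaced by the central element $C$. As in \cite{Da93,BK20}, this is done by an induction which involves commutators of imaginary root vectors. Here each step has a single obstruction $E$, and the identity $[H_1,H_n]+[H_n,H_1]=0$ reads $([2]+[2n])E=0$. The argument works in any algebra that contains a sequence satisfying two simple identities. It replaces (a) and makes (b) unnecessary.

\subsection{Higher rank}

In place of (d) we construct the inverse of $\Phi$. The affine generator $B_0$ is sent to an iterated $v$-bracket, and its Serre relations are checked by an induction on the height of a root, uniformly in the type. For affine quantum groups, such a bracket formula is due to Drinfeld \cite{Dr88}, and Jing \cite{Ji98} used it to approach the isomorphism from this side, with a specialization argument for injectivity. For us injectivity is automatic, because the composite with $\Phi$ is the identity.

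Our treatment of (c) is a condensed form of known arguments. The two cubic identities in Lemma~\ref{lem:cubic} come from \cite[\S\S4.7--4.8]{LW21}. The ideas of separating the two relations and of proving the general Serre relation by generating functions come from \cite{Zh22}.

\subsection{An application}

The proof shows that in rank at least two the algebra $\tUi$ has a presentation by the real root vectors alone, with three short families of relations (Corollary~\ref{cor:reduced}). Related reductions of current presentations can be found in \cite{Da12,Zh22} and, for twisted Yangians, in \cite{Lu25,HL26}. See also the account in \cite[Introduction]{ALPV26} of the minimalistic presentations of Li and Prze\'zdziecki.

\subsection{Organization}

Section~\ref{sec:rank1} derives the rank one relations in an abstract setting. In Section~\ref{sec:main} we state the theorem, isolate four basic relations, and construct the inverse map. The proof that the basic relations imply all the others is completed in Section~\ref{sec:verify}. Section~\ref{sec:variant} records the reduced presentation.

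\section{Drinfeld type relations in rank one}
\label{sec:rank1}

In this section, $\cK$ is a commutative $\Q(v)$-algebra and $A$ is any associative unital $\cK$-algebra. We write
\[
\eps=v-v^{-1},\qquad [n]=(v^n-v^{-n})/\eps,\qquad [a,b]_q=ab-qba,\qquad [a,b]=ab-ba.
\]

\subsection{Doublets and triplets}

Fix $b\in A$ and $\kappa\in\cK^\times$. We call a pair $(a,a')$ in $A$ a \emph{doublet} for $(b,\kappa)$ if
\begin{equation}\label{doublet}
[a,b]_v=a',\qquad [b,a']_v=\kappa a .
\end{equation}
We call it a \emph{triplet} for $(b,\kappa)$ if
\begin{equation}\label{triplet}
[a,b]_{v^2}=[b,a']_{v^2},\qquad \big[b,[b,a']_{v^2}\big]=[2]\kappa(a-a');
\end{equation}
the third member is the bracket $[a,b]_{v^2}$. The \emph{Dolan--Grady relation} for $(b,\kappa)$ is the following condition on an element $c\in A$:
\begin{equation}\label{DG}
b^3c-[3]b^2cb+[3]bcb^2-cb^3=-v^{-1}[2]^2\kappa\,[b,c].
\end{equation}
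Part (1) of the next lemma is in the spirit of Terwilliger's product rule for quantum adjoints \cite{Te18}.

\begin{lemma}\label{lem:triplet}
\begin{enumerate}
\item If $(X,X')$ and $(Y,Y')$ are doublets, then the pair $\big([X,Y]_v,\ \kappa^{-1}[X',Y']_v\big)$ is a triplet.
\item Suppose that $(a,a')$ satisfies the second identity in \eqref{triplet}. Then it is a triplet if and only if $a'$ satisfies \eqref{DG}. In that case $a$ satisfies \eqref{DG} too.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $Z=vX'Y+XY'$. Moving $b$ past one factor at a time by \eqref{doublet}, we get $[XY,b]_{v^2}=Z$ and $[b,X'Y']_{v^2}=\kappa Z$. In the same way,
\begin{align*}
Zb&=vX'(vbY+Y')+v^{-1}X(bY'-\kappa Y)\\
&=v(bX'-\kappa X)Y+vX'Y'+(bX+v^{-1}X')Y'-v^{-1}\kappa XY\\
&=bZ+[2](X'Y'-\kappa XY).
\end{align*}
So $(XY,\kappa^{-1}X'Y')$ is a triplet, and so is $(YX,\kappa^{-1}Y'X')$. The conditions \eqref{triplet} are linear, and (1) follows.

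(2) Let $\lm$ and $\rmu$ be the commuting operators of left and right multiplication by $b$. Multiplied by $-v^2$, the relation \eqref{DG} becomes $\mathsf Dc=0$, where
\[
\mathsf D=(\rmu-v^2\lm)(\lm-\rmu)(\lm-v^2\rmu)-v[2]^2\kappa(\lm-\rmu).
\]
The hypothesis says $(\lm-\rmu)(\lm-v^2\rmu)a'=[2]\kappa(a-a')$. Hence
\[
\mathsf Da'=[2]\kappa\big((\rmu-v^2\lm)a-(\lm-v^2\rmu)a'\big)=[2]\kappa\big([a,b]_{v^2}-[b,a']_{v^2}\big),
\]
which proves the equivalence. The interchange $\lm\leftrightarrow\rmu$, $a\leftrightarrow a'$ preserves the system \eqref{triplet} and changes the sign of $\mathsf D$. This gives the last assertion.
\end{proof}

\subsection{Imaginary root vectors}
\label{subsec:imag}

Let $\K,C\in\cK^\times$, and let $(b_k)_{k\in\Z}$ be a sequence in $A$. Following \cite{BK20,LW21}, define $\aT_m$, $\Theta_m$ and $H_m$ for $m\ge1$ by
\begin{align}
\aT_m&=-C\K^{-1}\sum_{k=0}^{m-1}[b_k,b_{m-2-k}]_{v^2},\qquad
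\baT(u)=1+\eps\sum_{m\ge1}\aT_mu^m,\label{aTheta}\\
\bT(u)&=1+\eps\sum_{m\ge1}\Theta_mu^m=\frac{1-Cu^2}{1-v^{-2}Cu^2}\,\baT(u)
=\exp\Big(\eps\sum_{m\ge1}H_mu^m\Big).\label{Theta}
\end{align}
The logarithm that defines the $H_m$ makes sense without any commutativity assumption. We put $\aT_0=\Theta_0=\eps^{-1}$, and $\aT_m=\Theta_m=0$ for $m<0$.

Let $x,y$ be commuting variables, and set
\[
s=x+y,\qquad p=xy,\qquad Q=1-su+pu^2,\qquad \frac1Q=\sum_{m\ge0}h_mu^m .
\]
Thus $h_m=x^m+x^{m-1}y+\dots+y^m$. Let $\Lambda=\cK[s,p^{\pm1}]$ be the ring of symmetric Laurent polynomials, and let $\Lambda_n$ consist of its elements of degree less than $n$ in $s$. For $m\ge1$, both $h_m$ and $x^m+y^m$ lie in $s^m+\Lambda_m$. Define $\cK$-linear maps $\mu$ and $\Gamma$ by
\[
\mu(x^ky^l)=b_kb_l,\qquad \Gamma(f)=-\K^{-1}\mu\big((x-v^2y)f\big)\quad(f\in\Lambda).
\]
Expanding the brackets gives
\begin{gather}
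[b_{k+1},b_k]_{v^2}=-\K\,\Gamma(p^k),\qquad \aT_m=\Gamma(Cp^{-1}h_{m-1}),\label{G1}\\
[b_k,b_{l+1}]_{v^{-2}}-v^{-2}[b_{k+1},b_l]_{v^2}=v^{-2}\K\,\Gamma(x^ky^l+x^ly^k).\label{G2}
\end{gather}

For the rest of this section we assume that
\begin{equation}\label{T}
(b_{k+1},Cb_{k-1})\text{ is a triplet for }(b_k,\K C^k),\text{ for every }k\in\Z .
\end{equation}
By \eqref{G1}, this is equivalent to
\begin{equation}\label{Tprime}
\Gamma(p^k)=C^k\Gamma(1),\qquad [\Gamma(1),b_k]=[2](b_{k+1}-Cb_{k-1})\qquad(k\in\Z).
\end{equation}
In particular $H_1=\Theta_1=\aT_1=\Gamma(1)$. For $n\ge1$, consider the statement
\begin{equation*}
\Gamma\big((p-C)\Lambda_n\big)=0.\tag{$\mathrm I_n$}
\end{equation*}
It allows us to replace $p$ by $C$ when $\Gamma$ is applied to an element of $\Lambda_n$. In particular it gives $\aT_m=\Gamma(h_{m-1})$ for $1\le m\le n$, that is,
\begin{equation}\label{gen}
\baT(u)\equiv1+\eps\,\Gamma(u/Q)\pmod{u^{n+1}}.
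\end{equation}
The statement $(\mathrm I_1)$ holds by \eqref{Tprime}.

\subsection{An exchange lemma}
\label{subsec:exchange}

Let $(b'_l)_{l\in\Z}$ be a second sequence in $A$, possibly equal to the first. We record its index by a third variable $z$. Define $\cK$-linear maps by
\begin{gather*}
\mu_1(x^jy^kz^l)=b_jb_kb'_l,\qquad \mu_2(x^jy^kz^l)=b_jb'_lb_k,\qquad \mu_3(x^jy^kz^l)=b'_lb_jb_k,\\
\lambda(fz^l)=\Gamma(f)\,b'_l,\qquad \rho(fz^l)=b'_l\,\Gamma(f)\qquad(f\in\Lambda).
\end{gather*}
For $f\in\Lambda[z^{\pm1}]$ we have
\begin{equation}\label{mu13}
\mu_1\big((x-v^2y)f\big)=-\K\lambda(f),\qquad \mu_3\big((x-v^2y)f\big)=-\K\rho(f).
\end{equation}

\begin{lemma}\label{lem:exchange}
Let $c\in\Z$ and $\xi_\pm=v^{\pm c}z+v^{\mp c}Cz^{-1}$. Assume $(\mathrm I_n)$, and assume that
\begin{equation}\label{exchange}
\lambda\big((s-\xi_+)f\big)=\rho\big((s-\xi_-)f\big)\qquad\text{for all }f\in\Lambda_{n-1}[z^{\pm1}].
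\end{equation}
If the relation
\begin{equation}\label{Hb}
[H_m,b'_l]=\frac{[mc]}{m}\big(b'_{l+m}-C^mb'_{l-m}\big)\qquad(l\in\Z)
\end{equation}
holds for $m=1$, then it holds for $1\le m\le n$.
\end{lemma}

\begin{proof}
We work modulo $u^{n+1}$. Let $\nu$ be the linear map $z^l\mapsto b'_l$, and put
\[
N_\pm=1-\xi_\pm u+Cu^2=(1-v^{\pm c}zu)(1-v^{\mp c}Cz^{-1}u).
\]
For $g\in\cK[z^{\pm1}]$ we may apply \eqref{exchange} to $f=u^2g/Q$, because $h_{m-2}\in\Lambda_{n-1}$ for $m\le n$. We have $(s-\xi_\pm)u^2/Q=(1-\xi_\pm u+pu^2)u/Q-u$. So $(\mathrm I_n)$ and \eqref{gen} give
\[
(\baT(u)-1)\,\nu(N_+g)-\nu(N_-g)\,(\baT(u)-1)=\eps u\,[H_1,\nu(g)].
\]
By \eqref{Hb} for $m=1$, the right side is $\nu(u(\xi_+-\xi_-)g)=\nu(N_-g)-\nu(N_+g)$. Hence $\baT(u)\nu(N_+g)=\nu(N_-g)\baT(u)$. Since $\bT(u)$ is a central multiple of $\baT(u)$, this means that $\nu$ intertwines multiplication by $N_-/N_+$ with the conjugation $\Ad\bT(u)=\exp(\eps\sum_m u^m\ad H_m)$. It therefore intertwines their logarithms. As
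\[
\log\frac{N_-}{N_+}=\eps\sum_{m\ge1}\frac{[mc]}{m}(z^m-C^mz^{-m})u^m,
\]
the lemma follows.
\end{proof}

\subsection{The rank one relations}

We will use the following form of the Leibniz rule. If $H\in A$ and $\eta\in\cK$ satisfy $[H,b_k]=\eta(b_{k+m}-C^mb_{k-m})$ for all $k$, then
\begin{equation}\label{Leibniz}
[H,\Gamma(f)]=\eta\,\Gamma\big((x^m+y^m)(1-C^mp^{-m})f\big)\qquad(f\in\Lambda).
\end{equation}

\begin{proposition}\label{prop:rank1}
Assume \eqref{T}. Then $\Gamma((p-C)\Lambda)=0$, and for $m\ge1$ and $k,l\in\Z$,
\begin{align}
[H_m,b_l]&=\frac{[2m]}{m}\big(b_{l+m}-C^mb_{l-m}\big),\label{r1Hb}\\
[b_k,b_{l+1}]_{v^{-2}}-v^{-2}[b_{k+1},b_l]_{v^2}&=v^{-2}\K\big(C^kG_{l-k}+C^lG_{k-l}\big),\label{r1bb}
\end{align}
where $G_n=\Theta_{n+1}-v^{-2}C\Theta_{n-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: $(\mathrm I_n)$ implies \eqref{r1Hb} for $m\le n$.}
Take $b'_l=b_l$. Then $\mu_1(F(x,y,z))=\mu_3(F(z,x,y))$ for every Laurent polynomial $F$. Apply this to
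\[
F=(x-v^2y)(x-v^2z)(y-v^2z)\,g,\qquad g=(x+y+z)^d(xyz)^l,
\]
where $0\le d\le n-2$ and $l\in\Z$. By \eqref{mu13} we obtain
\[
\lambda\big((p-v^2sz+v^4z^2)g\big)=\rho\big((z^2-v^2sz+v^4p)g\big).
\]
Replace $p$ by $C$ and divide by $-v^2C^l$. The result is \eqref{exchange} for $c=2$ and $f=(s+z)^dz^{l+1}$. These elements span $\Lambda_{n-1}[z^{\pm1}]$. The case $m=1$ of \eqref{r1Hb} is part of \eqref{Tprime}, so Lemma~\ref{lem:exchange} applies.

\emph{Step 2: $(\mathrm I_n)$ implies $(\mathrm I_{n+1})$.}
Put $t=1-Cp^{-1}$ and $E=\Gamma(ts^n)$. By \eqref{Leibniz} and $(\mathrm I_n)$,
\[
[2]\,\Gamma(t^2s^np^k)=[H_1,\Gamma(ts^{n-1}p^k)]=0\qquad(k\in\Z).
\]
For $\varphi\in\cK[p^{\pm1}]$, the difference $\varphi(p)-\varphi(C)$ is divisible by $t$. Therefore
\begin{equation}\label{obstruction}
\Gamma(tf)=\varphi(C)E\qquad\text{whenever }f\in\varphi(p)s^n+\Lambda_n,
\end{equation}
and it suffices to prove $E=0$. By \eqref{obstruction}, the commutator $[H_1,\aT_m]=[2]\Gamma(tsh_{m-1})$ is zero for $m<n$ and equals $[2]E$ for $m=n$. The element $H_n-\aT_n$ lies in the subalgebra generated by $\aT_1,\dots,\aT_{n-1}$. Hence $[H_1,H_n]=[2]E$. On the other hand, Step 1, \eqref{Leibniz} and \eqref{obstruction} give
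\[
[H_n,H_1]=[H_n,\Gamma(1)]=\frac{[2n]}{n}\,\Gamma\Big(t\,(x^n+y^n)\sum_{k=0}^{n-1}C^kp^{-k}\Big)=[2n]E .
\]
Thus $([2]+[2n])E=0$, and $E=0$. By induction, $(\mathrm I_n)$ holds for all $n$, and so does \eqref{r1Hb}.

\emph{Step 3: the relation \eqref{r1bb}.}
By \eqref{G2}, both sides are symmetric in $k,l$, and both are multiplied by $C$ when $k$ and $l$ are increased by $1$. So we need only show that $\Gamma(x^n+y^n)=G_n+C^nG_{-n}$ for $n\ge0$. By \eqref{Theta}, $G_n=\aT_{n+1}-C\aT_{n-1}$ for all $n\in\Z$. For $n=0$ the claim reads $\Gamma(2)=2\aT_1$, and for $n=1$ it reads $\Gamma(s)=\aT_2$. Both hold, since $\aT_m=\Gamma(h_{m-1})$. For $n\ge2$ we have $G_{-n}=0$, and the claim follows from $x^n+y^n=h_n-ph_{n-2}$.
\end{proof}

\section{The Drinfeld type presentation of affine \texorpdfstring{$\imath$}{i}quantum groups}
\label{sec:main}

In this section, we recall the two presentations and prove that they agree, subject to Proposition~\ref{prop:verify}. That proposition is proved in Section~\ref{sec:verify}.

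\subsection{Roots and Weyl groups}

Let $\fg$ be a simple Lie algebra of type ADE. Denote its simple roots by $\alpha_i$ $(i\in\II)$, its set of positive roots by $\cR_0^+$, its highest root by $\theta$, and its Weyl group by $W_0$. The \emph{rank} is $|\II|$. Let $(c_{ij})_{i,j\in\I}$ be the untwisted affine Cartan matrix, where $\I=\II\cup\{0\}$, and let $\de=\alpha_0+\theta$. We write $(\alpha_i,\alpha_j)=c_{ij}$, so that $c_{0j}=-(\theta,\alpha_j)$ for $j\in\II$.

Distinct elements of $\cR_0^+$ have inner product $0$ or $\pm1$. If $\beta\in\cR_0^+$ is not simple, then $(\beta,\alpha_j)=1$ for some $j\in\II$. If $\beta\ne\theta$, then $(\beta,\alpha_j)=-1$ for some $j\in\II$. The stabilizer $W_\theta$ of $\theta$ in $W_0$ is generated by the reflections $s_j$ with $c_{0j}=0$.

Let $P$ be the weight lattice of $\fg$, with fundamental weights $\omega_i$. The extended affine Weyl group is $\widetilde W=W_0\ltimes P=\Omega\ltimes\langle s_i\mid i\in\I\rangle$, where $\Omega$ consists of diagram automorphisms. The translations act by $t_{\omega_i}(\alpha_j)=\alpha_j-\de_{ij}\de$ for $i,j\in\II$. The length function $\ell$ vanishes on $\Omega$ and has the following standard properties.
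\begin{itemize}
\item $\ell(ws_i)>\ell(w)$ if and only if $w\alpha_i>0$.
\item If $w^{-1}\alpha_j>0$ for all $j\in\II$, then $\ell(w'w)=\ell(w')+\ell(w)$ for all $w'\in W_0$.
\item $\ell(t_{\omega_i}t_{\omega_j})=\ell(t_{\omega_i})+\ell(t_{\omega_j})$.
\end{itemize}

\subsection{Affine \texorpdfstring{$\imath$}{i}quantum groups and their root vectors}

From now on $\cK=\Q(v)[\K_i^{\pm1}\mid i\in\I]$. For $\gamma=\sum n_i\alpha_i$ put $\K_\gamma=\prod\K_i^{n_i}$, and let $C=\K_\de$. Then $\cK$ is also the Laurent polynomial ring in $C$ and the $\K_i$ with $i\in\II$.

The \emph{universal affine $\imath$quantum group} $\tUi$ of split type is the $\cK$-algebra with generators $B_i$ $(i\in\I)$ and relations
\begin{align}
[B_i,B_j]&=0&&\text{if }c_{ij}=0,\label{S0}\\
B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2&=-v^{-1}\K_iB_j&&\text{if }c_{ij}=-1,\label{S1}\\
B_i^3B_j-[3]B_i^2B_jB_i+[3]B_iB_jB_i^2-B_jB_i^3&=-v^{-1}[2]^2\K_i[B_i,B_j]&&\text{if }c_{ij}=-2.\label{S2}
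\end{align}
The last relation occurs only in rank one, where $\tUi$ is the universal $q$-Onsager algebra. Note that \eqref{S1} can be written as $[[B_i,B_j]_v,B_i]_v=\K_iB_j$.

We use the known braid group action on $\tUi$ \cite{LW22,Zh23}; earlier versions with scalar parameters are in \cite{KP11,BK20}. There are $\Q(v)$-algebra automorphisms $\TT_i$ $(i\in\I)$ which satisfy the braid relations, with $\TT_i(\K_\gamma)=\K_{s_i\gamma}$ and
\begin{equation}\label{Ti}
\TT_i^{-1}(B_j)=\begin{cases}
\K_i^{-1}B_i&\text{if }j=i,\\
B_j&\text{if }c_{ij}=0,\\
[B_i,B_j]_v&\text{if }c_{ij}=-1,\\
[2]^{-1}\big[B_i,[B_i,B_j]_{v^2}\big]+\K_iB_j&\text{if }c_{ij}=-2.
\end{cases}
\end{equation}
The formulas for $\TT_i(B_j)$ are obtained by reversing the order of all products. The group $\Omega$ acts by permuting the generators. This gives automorphisms $\TT_w$ for $w\in\widetilde W$, and $\TT_{ww'}=\TT_w\TT_{w'}$ whenever the lengths add. In particular the automorphisms $\TT_{\omega_i}:=\TT_{t_{\omega_i}}$ commute with each other.

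Fix $o:\II\to\{\pm1\}$ such that $o(i)=-o(j)$ whenever $c_{ij}=-1$. The \emph{real root vectors} are
\begin{equation}\label{Bik}
B_{i,k}=o(i)^k\,\TT_{\omega_i}^{-k}(B_i)\qquad(i\in\II,\ k\in\Z).
\end{equation}
The \emph{imaginary root vectors} $\aT_{i,m}$, $\Theta_{i,m}$, $H_{i,m}$ are defined by \eqref{aTheta}--\eqref{Theta}, with $b_k=B_{i,k}$ and $\K=\K_i$.

Put $\omega_i'=t_{\omega_i}s_i$. Since $\omega_i'(\alpha_i)=\de-\alpha_i>0$, we have $\TT_{\omega_i}=\TT_{\omega_i'}\TT_i$. Applying this to $B_i$ gives
\begin{equation}\label{omega}
\TT_{\omega_i'}(B_i)=o(i)\,C\K_i^{-1}B_{i,-1}.
\end{equation}

\begin{remark}
In \cite{LW21}, the formula for $\aT_{i,m}$ is written in terms of $\TT_{\omega_i'}(B_i)$ and carries an overall factor $o(i)^m$. By \eqref{omega} it agrees with ours, provided that the real root vectors inside that formula are read without their signs. This reading is forced, since the relation \eqref{D5} below determines the $\Theta_{i,m}$ from the $B_{i,k}$.
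\end{remark}

\subsection{The main theorem}

\begin{definition}[\cite{LW21}]\label{def:Dr}
The $\cK$-algebra $\tUiD$ has generators $B_{i,k}$ and $H_{i,m}$, for $i\in\II$, $k\in\Z$ and $m\ge1$. Its relations are
\begin{align}
&[H_{i,m},H_{j,n}]=0,\label{D1}\\
&[H_{i,m},B_{j,l}]=\frac{[mc_{ij}]}{m}\big(B_{j,l+m}-C^mB_{j,l-m}\big),\label{D2}\\
&[B_{i,k},B_{j,l}]=0\qquad\text{if }c_{ij}=0,\label{D3}\\
&[B_{i,k},B_{j,l+1}]_{v^{-c_{ij}}}-v^{-c_{ij}}[B_{i,k+1},B_{j,l}]_{v^{c_{ij}}}=0\qquad\text{if }i\ne j,\label{D4}\\
&[B_{i,k},B_{i,l+1}]_{v^{-2}}-v^{-2}[B_{i,k+1},B_{i,l}]_{v^2}\label{D5}\\
&\qquad=v^{-2}\K_iC^k\big(\Theta_{i,l-k+1}-v^{-2}C\Theta_{i,l-k-1}\big)\notag\\
&\qquad\quad+v^{-2}\K_iC^l\big(\Theta_{i,k-l+1}-v^{-2}C\Theta_{i,k-l-1}\big),\notag\\
&S(k_1,k_2|l)+S(k_2,k_1|l)=R(k_1,k_2|l)+R(k_2,k_1|l)\qquad\text{if }c_{ij}=-1.\label{D6}
\end{align}
Here $\eps\sum_{m\ge0}\Theta_{i,m}u^m=\exp(\eps\sum_{m\ge1}H_{i,m}u^m)$, and $\Theta_{i,m}=0$ for $m<0$. In \eqref{D6},
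\begin{align*}
S(k_1,k_2|l)&=B_{i,k_1}B_{i,k_2}B_{j,l}-[2]B_{i,k_1}B_{j,l}B_{i,k_2}+B_{j,l}B_{i,k_1}B_{i,k_2},\\
R(k_1,k_2|l)&=-\K_iC^{k_1}\Big(\sum_{r\ge0}v^{2r}[2]\,C^{r+1}[\Theta_{i,k_2-k_1-2r-1},B_{j,l-1}]_{v^{-2}}\\
&\qquad+\sum_{r\ge1}v^{2r-1}[2]\,C^{r}[B_{j,l},\Theta_{i,k_2-k_1-2r}]_{v^{-2}}+[B_{j,l},\Theta_{i,k_2-k_1}]_{v^{-2}}\Big).
\end{align*}
\end{definition}

\begin{theorem}[Lu--Wang]\label{thm:main}
There is an isomorphism of $\cK$-algebras $\Phi:\tUiD\to\tUi$ which sends $B_{i,k}$, $H_{i,m}$ and $\Theta_{i,m}$ to the root vectors with the same names.
\end{theorem}

\subsection{Basic relations}

Let $B_{i,k}$ $(i\in\II,\ k\in\Z)$ be elements of a $\cK$-algebra. By the \emph{basic relations} we mean the following conditions, for all $k,l\in\Z$:
\begin{align}
&[B_{i,k},B_{j,l}]=0&&\text{if }c_{ij}=0,\tag{B1}\label{B1}\\
&[B_{i,k},B_{j,l+1}]_v+[B_{j,l},B_{i,k+1}]_v=0&&\text{if }c_{ij}=-1,\tag{B2}\label{B2}\\
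&[[B_{i,k},B_{j,l}]_v,B_{i,k}]_v=\K_iC^kB_{j,l}&&\text{if }c_{ij}=-1,\tag{B3}\label{B3}\\
&(B_{i,k+1},CB_{i,k-1})\text{ is a triplet for }(B_{i,k},\K_iC^k).\tag{B4}\label{B4}
\end{align}
They hold in $\tUiD$. Indeed, \eqref{B1} is \eqref{D3}, \eqref{B2} is \eqref{D4}, and \eqref{B3} is \eqref{D6} for $k_1=k_2$. In the form \eqref{Tprime}, the relation \eqref{B4} follows from \eqref{D5} for $k=l$ and \eqref{D2} for $i=j$, $m=1$.

We now show that they hold in $\tUi$. We often use the identity
\begin{equation}\label{assoc}
[[a,b]_v,c]_v=[a,[b,c]_v]_v\qquad\text{if }ac=ca,
\end{equation}
which applies in particular when $a=c$.

\begin{lemma}\label{lem:B4}
In rank at least two, \eqref{B2} and \eqref{B3} imply \eqref{B4}.
\end{lemma}

\begin{proof}
Given $i$ and $k$, choose $j\in\II$ with $c_{ij}=-1$. Put $b=B_{i,k}$ and $\kappa=\K_iC^k$. By \eqref{B3} and \eqref{assoc}, the pairs
\[
(X,X')=\big([b,B_{j,1}]_v,\ \kappa B_{j,1}\big),\qquad (Y,Y')=\big(B_{j,0},\ [B_{j,0},b]_v\big)
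\]
are doublets. By \eqref{B2}, $X=-[B_{j,0},B_{i,k+1}]_v$ and $Y'=-[B_{i,k-1},B_{j,1}]_v$. So \eqref{B3}, with $i$ and $j$ interchanged, gives
\[
[X,Y]_v=-\K_jB_{i,k+1},\qquad \kappa^{-1}[X',Y']_v=-\K_jCB_{i,k-1}.
\]
Now apply Lemma~\ref{lem:triplet}(1).
\end{proof}

The next lemma is the usual one for Lusztig's automorphisms, and it has the usual proof; cf.\ \cite[Chapter~8]{Ja96} and \cite{LW21}.

\begin{lemma}\label{lem:simple}
Assume that the rank is at least two. If $w\in\widetilde W$ and $i,k\in\I$ satisfy $w\alpha_i=\alpha_k$, then $\TT_w(B_i)=B_k$.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$. The case $\ell(w)=0$ is clear. Otherwise choose $j$ with $w\alpha_j<0$; then $j\ne i$. If $c_{ij}=0$, then $\TT_w(B_i)=\TT_{ws_j}(B_i)=B_k$ by induction. If $c_{ij}=-1$, the root $ws_j\alpha_i=\alpha_k+w\alpha_j$ has height at most $0$, so it is negative. Hence $w=w's_is_j$ with $\ell(w')=\ell(w)-2$, and $w'\alpha_j=\alpha_k$. Since $\TT_j(B_i)=[B_i,B_j]_v=\TT_i^{-1}(B_j)$, we get $\TT_w(B_i)=\TT_{w'}(B_j)=B_k$.
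\end{proof}

For $\beta\in\cR_0^+$ define
\[
Y_\beta=\TT_w^{-1}(B_0)\in\tUi,\qquad\text{where $w\in W_0$ and $w\beta=\theta$}.
\]
This does not depend on $w$. Indeed, the admissible $w$ form a coset $W_\theta w_1$. If $w_1$ is its shortest element, then $\TT_{w'w_1}=\TT_{w'}\TT_{w_1}$ for $w'\in W_\theta$, and $\TT_{w'}$ fixes $B_0$ by \eqref{Ti}. Note that $Y_\theta=B_0$.

\begin{lemma}\label{lem:Y}
For $i,j\in\II$ and $\beta\in\cR_0^+$, we have
\begin{equation}\label{Yrec}
Y_{\alpha_i}=o(i)\,C\K_i^{-1}B_{i,-1},\qquad
Y_\beta=\K_j^{-1}[Y_{\beta-\alpha_j},B_j]_v\quad\text{if }(\beta,\alpha_j)=1 .
\end{equation}
\end{lemma}

\begin{proof}
In rank one, $\omega_1'$ is the diagram automorphism $0\leftrightarrow1$. So the first formula is \eqref{omega}, and the second is vacuous. Assume now that the rank is at least two.

Let $w\in W_0$ satisfy $w\alpha_i=\theta$. Then $w\omega_i'(\alpha_i)=\de-\theta=\alpha_0$. Moreover, $(\omega_i')^{-1}\alpha_j=s_i\alpha_j+\de_{ij}\de$ is positive for all $j\in\II$, so the lengths of $w$ and $\omega_i'$ add. By Lemma~\ref{lem:simple}, $\TT_w\TT_{\omega_i'}(B_i)=B_0$. The first formula now follows from \eqref{omega}.

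Suppose that $(\beta,\alpha_j)=1$. Among the $w\in W_0$ with $w\beta=\theta$, choose one for which $\gamma=w\alpha_j$ has minimal height. Since $(\theta,\gamma)=1$ and $\theta$ is dominant, we can write $\gamma=\alpha_k+\gamma'$, where $c_{0k}=-1$ and $\gamma'$ is a sum of simple roots orthogonal to $\theta$. Minimality gives $(\gamma,\gamma')\le0$. Hence $(\gamma,\alpha_k)\ge(\gamma,\gamma)=2$, and $\gamma=\alpha_k$.

It follows that $\TT_w^{-1}$ sends $B_0,B_k,\K_k$ to $Y_\beta,B_j,\K_j$. Also $\ell(s_kw)>\ell(w)$ and $s_kw(\beta-\alpha_j)=\theta$. Therefore
\[
Y_{\beta-\alpha_j}=\TT_w^{-1}\TT_k^{-1}(B_0)=\TT_w^{-1}\big([B_k,B_0]_v\big).
\]
Applying $\TT_w^{-1}$ to the relation $[[B_k,B_0]_v,B_k]_v=\K_kB_0$ gives the second formula.
\end{proof}

\begin{proposition}\label{prop:basic}
The real root vectors \eqref{Bik} satisfy the basic relations in $\tUi$.
\end{proposition}

\begin{proof}
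The automorphism $\TT_{\omega_i}^{-1}$ sends $B_{i,k}$ to $o(i)B_{i,k+1}$ and $\K_i$ to $\K_iC$. It fixes $C$ and, for $j\in\II\setminus\{i\}$, it fixes $\K_j$ and $B_{j,l}$ by Lemma~\ref{lem:simple}. So it suffices to check each relation for one choice of $k$ and $l$.

Suppose that the rank is at least two. For $k=l=0$, the relations \eqref{B1} and \eqref{B3} are \eqref{S0} and \eqref{S1}. If $c_{ij}=-1$, then \eqref{Yrec} gives
\[
\K_j^{-1}[Y_{\alpha_i},B_j]_v=Y_{\alpha_i+\alpha_j}=\K_i^{-1}[Y_{\alpha_j},B_i]_v .
\]
Since $o(i)=-o(j)$, this is \eqref{B2} for $k=l=-1$. Lemma~\ref{lem:B4} then gives \eqref{B4}.

In rank one only \eqref{B4} is present, and we take $k=0$. We have $B_{1,1}=o(1)\TT_1^{-1}(B_0)$ and $CB_{1,-1}=o(1)\K_1B_0$. By \eqref{Ti}, this pair satisfies the second identity of \eqref{triplet} for $(B_1,\K_1)$. It is a triplet by \eqref{S2} and Lemma~\ref{lem:triplet}(2).
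\end{proof}

\subsection{The inverse map}

We consider elements $a$ of a $\cK$-algebra, each equipped with a \emph{label} $\kappa_a\in\cK^\times$. We say that $a$ and $b$ are \emph{linked} if
\[
[[a,b]_v,a]_v=\kappa_ab,\qquad [[b,a]_v,b]_v=\kappa_ba .
\]
For $\eta\in\cK^\times$, we give $\eta b$ the label $\eta^2\kappa_b$. The replacement of $(b,\kappa_b)$ by $(\eta b,\eta^2\kappa_b)$ preserves both linkedness and the relation \eqref{DG}. The following identities are familiar from the braid group action in type $A_3$; cf.\ \cite{KP11}.

\begin{lemma}\label{lem:linked}
Let $a$ and $b$ be linked, and give $d=[a,b]_v$ the label $\kappa_a\kappa_b$.
\begin{enumerate}
\item $d$ is linked to $b$.
\item If $c$ commutes with $a$ and is linked to $b$, then $[d,c]_v$ commutes with $b$.
\item If $c$ commutes with one of $a,b$ and is linked to the other, then $c$ is linked to $d$.
\end{enumerate}
\end{lemma}

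\begin{proof}
(1) We have $[d,a]_v=\kappa_ab$ and $[b,d]_v=\kappa_ba$. Hence $[[b,d]_v,b]_v=\kappa_bd$ and $[d,[b,d]_v]_v=\kappa_a\kappa_bb$.

(2) Put $e=[d,c]_v$. Expanding and using $ac=ca$, we find
\[
[b,e]=[bab,c]_{v^2}-[a,bcb]_{v^2}-v[b^2,ac].
\]
Substitute $[2]bab=b^2a+ab^2+v^{-1}\kappa_ba$ and $[2]bcb=b^2c+cb^2+v^{-1}\kappa_bc$. The first two terms on the right then add up to $v[b^2,ac]$, so $[b,e]=0$.

(3) Passing to the opposite algebra preserves linkedness and interchanges the roles of $a$ and $b$ in $d$. So we may assume that $c$ commutes with $a$. Then
\[
[[c,d]_v,c]_v=\big[a,[[c,b]_v,c]_v\big]_v=\kappa_cd,\qquad
[e,a]_v=[[d,a]_v,c]_v=\kappa_a[b,c]_v .
\]
By (2) and \eqref{assoc}, $[e,d]_v=[[e,a]_v,b]_v=\kappa_a[[b,c]_v,b]_v=\kappa_a\kappa_bc$.
\end{proof}

We now work in $\tUiD$. We abbreviate $B_{j,0}$ to $B_j$ for $j\in\II$, and we give $B_{j,l}$ the label $\K_jC^l$. Imitating \eqref{Yrec}, we define $X_\beta\in\tUiD$ for $\beta\in\cR_0^+$ by induction on the height:
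\begin{equation}\label{Xrec}
X_{\alpha_i}=o(i)\,C\K_i^{-1}B_{i,-1},\qquad
X_\beta=\K_j^{-1}[X_{\beta-\alpha_j},B_j]_v\quad\text{if }(\beta,\alpha_j)=1 .
\end{equation}
By the rules above, $X_\beta$ has the label $\K_{\de-\beta}$.

\begin{lemma}\label{lem:X}
The element $X_\beta$ does not depend on the choice of $j$ in \eqref{Xrec}. For $k\in\II$, it commutes with $B_k$ if $(\beta,\alpha_k)=0$, and it is linked to $B_k$ if $(\beta,\alpha_k)=\pm1$.
\end{lemma}

\begin{proof}
We use induction on the height of $\beta$. For simple $\beta$ the assertions follow from \eqref{B1} and \eqref{B3}. Let $\beta$ be non-simple.

Suppose that $(\beta,\alpha_j)=(\beta,\alpha_k)=1$ with $j\ne k$. If $c_{jk}=-1$, then $(\beta,\alpha_j+\alpha_k)=2$, so $\beta=\alpha_j+\alpha_k$. The two definitions then agree by \eqref{B2}. If $c_{jk}=0$, then both definitions are obtained from $X_{\beta-\alpha_j-\alpha_k}$ by applying the operators $\K_j^{-1}[\,\cdot\,,B_j]_v$ and $\K_k^{-1}[\,\cdot\,,B_k]_v$. These operators commute by \eqref{B1}.

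Now fix $k\in\II$. If $(\beta,\alpha_k)=1$, then $X_{\beta-\alpha_k}$ is linked to $B_k$ by induction, and Lemma~\ref{lem:linked}(1) applies. Otherwise choose $j$ with $(\beta,\alpha_j)=1$ and put $\gamma=\beta-\alpha_j$. Then $X_\gamma$ is linked to $B_j$, and $(\gamma,\alpha_k)=(\beta,\alpha_k)-c_{jk}$. There are three cases.
\begin{itemize}
\item $(\beta,\alpha_k)=-1$. Then $B_k$ commutes with one of $X_\gamma$, $B_j$ and is linked to the other. Apply Lemma~\ref{lem:linked}(3).
\item $(\beta,\alpha_k)=0$ and $c_{jk}=0$. Then $B_k$ commutes with both $X_\gamma$ and $B_j$.
\item $(\beta,\alpha_k)=0$ and $c_{jk}=-1$. Then $(\gamma,\alpha_k)=1$, and the positive root $\gamma'=\gamma-\alpha_k$ satisfies $(\gamma',\alpha_k)=-1$ and $(\gamma',\alpha_j)=0$. Since $\K_j\K_kX_\beta=[[X_{\gamma'},B_k]_v,B_j]_v$, Lemma~\ref{lem:linked}(2) applies.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:Psi}
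There is a surjective $\cK$-algebra homomorphism $\Psi:\tUi\to\tUiD$ with $\Psi(B_0)=X_\theta$ and $\Psi(B_i)=B_{i,0}$ for $i\in\II$.
\end{proposition}

\begin{proof}
The label of $X_\theta$ is $\K_0$. In rank at least two, the defining relations of $\tUi$ are therefore preserved, by \eqref{B1}, \eqref{B3} and Lemma~\ref{lem:X}. In rank one, apply Lemma~\ref{lem:triplet}(2) to \eqref{B4} for $k=0$ and $k=-1$. It shows that $B_{1,-1}$ satisfies \eqref{DG} for $(B_{1,0},\K_1)$, and that $B_{1,0}$ satisfies \eqref{DG} for $(B_{1,-1},\K_1C^{-1})$. After rescaling $B_{1,-1}$ to $X_\theta$, these are the two relations \eqref{S2}. So $\Psi$ exists.

If $(\beta,\alpha_j)=-1$, then $X_\beta=[B_j,X_{\beta+\alpha_j}]_v$, because $X_\beta$ is linked to $B_j$. By descending induction on the height, the image of $\Psi$ contains every $X_\beta$. In particular it contains $B_{i,-1}$ for all $i\in\II$. Hence it contains $H_{i,1}=-C\K_i^{-1}[B_{i,0},B_{i,-1}]_{v^2}$. By \eqref{D2} with $j=i$ and $m=1$, it contains all the $B_{i,k}$. These elements generate $\tUiD$ over $\cK$, since \eqref{D5} with $k=0$ and $l=m-1$ expresses $\Theta_{i,m}$ through them and $\Theta_{i,m-2}$.
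\end{proof}

\subsection{Proof of the main isomorphism}

The following statement is proved in Section~\ref{sec:verify}, using only Section~\ref{sec:rank1}.

\begin{proposition}\label{prop:verify}
Let elements $B_{i,k}$ of a $\cK$-algebra satisfy the basic relations. Define $\Theta_{i,m}$ and $H_{i,m}$ by \eqref{aTheta}--\eqref{Theta}, with $b_k=B_{i,k}$ and $\K=\K_i$. Then the relations \eqref{D1}--\eqref{D6} hold.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The homomorphism $\Phi$ exists by Propositions~\ref{prop:basic} and~\ref{prop:verify}. Comparing \eqref{Xrec} with \eqref{Yrec}, we see that $\Phi(X_\beta)=Y_\beta$ for all $\beta\in\cR_0^+$. In particular $\Phi(X_\theta)=B_0$. So $\Phi\circ\Psi$ is the identity of $\tUi$, and $\Psi$ is injective. It is surjective by Proposition~\ref{prop:Psi}. Hence $\Phi=\Psi^{-1}$ is an isomorphism.
\end{proof}

\section{Verification of the Drinfeld type relations}
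\label{sec:verify}

In this section, we prove Proposition~\ref{prop:verify}. By \eqref{B4}, Section~\ref{sec:rank1} applies to each sequence $(B_{i,k})_{k\in\Z}$. We write $\Gamma_i$, $\baT_i(u)$ and $\bT_i(u)$ for the corresponding objects.

Proposition~\ref{prop:rank1} gives \eqref{D5}, and it gives \eqref{D2} for $i=j$. If $c_{ij}=0$, then \eqref{D2}, \eqref{D3} and \eqref{D4} follow at once from \eqref{B1}. If $c_{ij}=-1$, then \eqref{D4} is \eqref{B2}. Three relations remain.

\subsection{Relation \texorpdfstring{\eqref{D2} for $c_{ij}=-1$}{between H and B at adjacent nodes}}

Fix $i,j\in\II$ with $c_{ij}=-1$. We use the notation of \S\ref{subsec:exchange}, with $b_k=B_{i,k}$ and $b'_l=B_{j,l}$. Put $\mathsf S=\mu_1-[2]\mu_2+\mu_3$, so that $\mathsf S(x^{k_1}y^{k_2}z^l)=S(k_1,k_2|l)$. The relation \eqref{B3} says that
\begin{equation}\label{C0}
\mathsf S(p^kz^l)=-v^{-1}\K_iC^kB_{j,l}.
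\end{equation}

\begin{lemma}\label{lem:cubic}
For $f\in\Lambda[z^{\pm1}]$, we have
\begin{align}
\mathsf S\big((s-[2]z)f\big)&=-\K_i(\lambda-v^{-2}\rho)(f),\label{C1}\\
\mathsf S\big((s-[2]pz^{-1})f\big)&=-\K_i(\rho-v^{-2}\lambda)(f).\label{C2}
\end{align}
Moreover, $\lambda$, $\rho$ and $\mathsf S$ vanish on $(p-C)\Lambda[z^{\pm1}]$.
\end{lemma}

\begin{proof}
By \eqref{B2}, every Laurent polynomial $F$ satisfies
\[
\mu_2\big((vz-y)F\big)=\mu_1\big((z-vy)F\big),\qquad
\mu_2\big((z-vx)F\big)=\mu_3\big((vz-x)F\big).
\]
We eliminate $\mu_2$ by means of the decompositions
\[
s-[2]z=-(vz-y)-v^{-1}(z-vx),\qquad sz-[2]p=v^{-1}x(vz-y)+y(z-vx).
\]
This gives
\begin{align*}
\mathsf S\big((s-[2]z)F\big)&=(\mu_1-v^{-2}\mu_3)\big((x-v^2y)F\big),\\
\mathsf S\big((sz-[2]p)F\big)&=(\mu_3-v^{-2}\mu_1)\big((x-v^2y)zF\big).
\end{align*}
Now \eqref{C1} and \eqref{C2} follow from \eqref{mu13}. The last assertion holds for $\lambda$ and $\rho$ by Proposition~\ref{prop:rank1}. It then holds for $\mathsf S$ by \eqref{C0} and \eqref{C1}, because $\Lambda[z^{\pm1}]=\cK[p^{\pm1},z^{\pm1}]+(s-[2]z)\Lambda[z^{\pm1}]$.
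\end{proof}

Subtract \eqref{C2} from \eqref{C1} for $f=z^l$, and use \eqref{C0}. We obtain
\[
[H_{i,1},B_{j,l}]=-(B_{j,l+1}-CB_{j,l-1}),
\]
which is \eqref{D2} for $m=1$. Next, evaluate $\mathsf S\big((s-[2]z)(s-[2]pz^{-1})f\big)$ once by \eqref{C1} and once by \eqref{C2}:
\[
(\lambda-v^{-2}\rho)\big((s-[2]Cz^{-1})f\big)=(\rho-v^{-2}\lambda)\big((s-[2]z)f\big).
\]
Collecting terms and dividing by $1+v^{-2}$, we get
\[
\lambda\big((s-v^{-1}z-vCz^{-1})f\big)=\rho\big((s-vz-v^{-1}Cz^{-1})f\big).
\]
This is \eqref{exchange} for $c=-1$. So Lemma~\ref{lem:exchange} gives \eqref{D2} for all $m$.

\subsection{Relation \texorpdfstring{\eqref{D1}}{among the H}}

We now know \eqref{D2} for all $i,j\in\II$. By \eqref{Leibniz} and Proposition~\ref{prop:rank1}, $H_{i,m}$ commutes with $\Gamma_j(f)$ for every $f\in\Lambda$. Hence it commutes with every $\aT_{j,n}$, and so with every $H_{j,n}$.

\subsection{Relation \texorpdfstring{\eqref{D6}}{of Serre type}}

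Both sides of \eqref{D6} are symmetric in $k_1,k_2$. By Lemma~\ref{lem:cubic}, both are multiplied by $C$ when $k_1$ and $k_2$ are increased by $1$. So we may take $k_1=0$ and $k_2=n\ge0$. We have $R(n,0|l)=0$ for $n>0$, and $1+\sum_{n\ge1}(x^n+y^n)u^n=(1-pu^2)/Q$. Thus the relations to be proved amount to
\begin{equation}\label{Serregen}
\sum_{n\ge0}R(0,n|l)\,u^n=(1-Cu^2)\,\mathsf S(z^l/Q).
\end{equation}
Summing the geometric series in the definition of $R$ and using \eqref{Theta}, we find that the left side of \eqref{Serregen} is
\begin{equation}\label{Rgen}
\frac{(1-Cu^2)\big([2]Cu\,U_{l-1}+(1+Cu^2)V_l\big)}{(1-v^2Cu^2)(1-v^{-2}Cu^2)},
\end{equation}
where $U_l=-\K_i\eps^{-1}[\baT_i(u),B_{j,l}]_{v^{-2}}$ and $V_l=-\K_i\eps^{-1}[B_{j,l},\baT_i(u)]_{v^{-2}}$. Recall that $\baT_i(u)=1+\eps\Gamma_i(u/Q)$. So \eqref{C0} and Lemma~\ref{lem:cubic} give
\begin{align*}
U_l&=\mathsf S\big(z^l+(s-[2]z)uz^l/Q\big)=\mathsf S\big((1+Cu^2-[2]zu)z^l/Q\big),\\
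V_l&=\mathsf S\big(z^l+(s-[2]pz^{-1})uz^l/Q\big)=\mathsf S\big((1+Cu^2-[2]Cz^{-1}u)z^l/Q\big).
\end{align*}
Therefore
\begin{align*}
[2]Cu\,U_{l-1}+(1+Cu^2)V_l&=\big((1+Cu^2)^2-[2]^2Cu^2\big)\,\mathsf S(z^l/Q)\\
&=(1-v^2Cu^2)(1-v^{-2}Cu^2)\,\mathsf S(z^l/Q).
\end{align*}
Substituting this into \eqref{Rgen} proves \eqref{Serregen}. The proofs of Proposition~\ref{prop:verify} and Theorem~\ref{thm:main} are complete.\qed

\section{A variant of the presentation}
\label{sec:variant}

In this section, we note that the imaginary root vectors and all rank one relations can be dropped from the presentation when the rank is at least two.

\begin{corollary}\label{cor:reduced}
If the rank is at least two, then $\tUi$ is the $\cK$-algebra with generators $B_{i,k}$ $(i\in\II,\ k\in\Z)$ and defining relations \eqref{B1}--\eqref{B3}. In rank one, the same holds with the defining relations \eqref{B4}.
\end{corollary}

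\begin{proof}
Let $A$ be the algebra with this presentation. All the basic relations hold in $A$, by Lemma~\ref{lem:B4}. So Proposition~\ref{prop:verify} gives a homomorphism $\tUiD\to A$. The basic relations hold in $\tUiD$, so there is also a homomorphism $A\to\tUiD$. Both maps preserve the elements $B_{i,k}$, which generate both algebras. Hence $A\cong\tUiD\cong\tUi$.
\end{proof}

\end{document}
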